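\documentclass[10pt,twoside,a4paper]{amsart}

\usepackage[left=3.5cm,right=3.5cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,bm}
\usepackage[colorlinks=true]{hyperref}

\setenumerate{label={\rm (\alph{*})}}

\newcommand{\R}{\mathbb R}
\newcommand{\Leb}{\mathcal L^d}
\newcommand{\bb}{{\bm b}}
\newcommand{\uu}{{\bm u}}
\newcommand{\vv}{{\bm v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Compressibility of regular Lagrangian flows]{On the compressibility of regular Lagrangian flows\\ of divergence-free fields}
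\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Regular Lagrangian flow, Liouville's theorem, Osgood condition, superposition principle}
\subjclass[2020]{34A12, 35Q49, 28A50}

\begin{abstract}
We show that the regular Lagrangian flow of a divergence-free vector field need not preserve volume, even when it exists and is unique. This answers a question of Pappalettera, recorded by Ambrosio, Bianchini, Renzi and Vitillaro. The examples exist in every dimension $d\ge2$ and are smooth except at one time. They can be given any modulus of continuity that fails the Osgood condition, which is therefore the exact threshold. We also prove that, for fields with countably many singular times, a unique regular Lagrangian flow preserves volume if and only if the continuity equation is well-posed.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies how much of Liouville's theorem survives for rough vector fields. If $\bb\colon[0,T]\times\R^d\to\R^d$ is smooth, bounded and divergence-free, then the solution of
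\begin{equation}\label{eq:ode}
  \partial_tX(t,x)=\bb(t,X(t,x)),\qquad X(0,x)=x,
\end{equation}
preserves the Lebesgue measure:
\begin{equation}\label{eq:liouville}
  X(t,\cdot)_\#\Leb=\Leb\quad\mbox{for all $t\in[0,T]$}.
\end{equation}
Below the Lipschitz class \eqref{eq:ode} may have many solutions, and one has to choose between them. Following \textsc{Ambrosio} \cite{Amb04}, a Borel choice of solutions for almost every $x$ is called a \emph{regular Lagrangian flow} if there is a constant $C$ such that
\begin{equation}\label{eq:rlf}
  X(t,\cdot)_\#\Leb\le C\Leb\quad\mbox{for all $t\in[0,T]$}.
\end{equation}
The constant is there to accommodate compressible fields, and one expects to recover \eqref{eq:liouville} when $\Div\bb=0$.

This expectation is correct for Sobolev fields by the work of \textsc{DiPerna \& Lions} \cite{DL89}, and for $\mathrm{BV}$ fields by \cite{Amb04}. The reason is Eulerian. The density of $X(t,\cdot)_\#\Leb$ and the constant $1$ both solve the continuity equation
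\begin{equation}\label{eq:ce}
  \partial_t\rho+\Div(\rho\bb)=0,
\end{equation}
and bounded solutions are unique in these classes. Even there, the condition \eqref{eq:rlf} cannot be omitted, as other selections of trajectories may exist \cite{BCD21,Kum24}.

For rougher fields uniqueness for \eqref{eq:ce} fails, as shown by \textsc{Aizenman} \cite{Aiz78} and \textsc{Depauw} \cite{Dep03}. The superposition principle still gives a measure-preserving \emph{generalised} flow, that is a measure on the set of trajectories, but it need not come from a map. \textsc{Pitcho} \cite{Pit24} showed that it does not for Depauw's field, and \textsc{Pappalettera} \cite{Pap25} constructed divergence-free fields in $\mathrm C^k_t\mathrm C^{0,\alpha}_x$, for any $k$ and $\alpha<1$, for which no selection of trajectories satisfies \eqref{eq:liouville}. For every modulus of continuity failing the Osgood condition, \textsc{Colombo \& Kumar} \cite{CK25} found divergence-free fields with non-unique flows, and with non-unique integrable solutions of \eqref{eq:ce}.

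These results leave open whether a regular Lagrangian flow of a divergence-free field must satisfy \eqref{eq:liouville} \emph{when there is one}. The question is recorded by \textsc{Ambrosio, Bianchini, Renzi \& Vitillaro} in \cite[\S3]{ABRV26}, who attribute it to Pappalettera. We answer it in the negative, even under the additional assumption that the flow is unique, and we determine exactly which moduli of continuity rule out such behaviour.

\subsection{Main results}

We measure regularity as follows.

\begin{defn}
A \emph{modulus} is a continuous, concave and non-decreasing function $\omega\colon[0,\infty)\to[0,\infty)$ which vanishes only at $0$. It satisfies the \emph{Osgood condition} if $\int_0^1\dd r/\omega(r)=\infty$. A field $\bb$ \emph{has modulus $\omega$} if $\lvert\bb(z)-\bb(z')\rvert\le\omega(\lvert z-z'\rvert)$ for all points $z,z'$ of space-time.
\end{defn}

\begin{thm}\label{thm:main}
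Let $d\ge2$, let $\omega$ be a modulus failing the Osgood condition, and let $\theta\in(0,1)$ and $0<\eps<1-\theta$. There is a divergence-free field $\bb\colon\R\times\R^d\to\R^d$ with modulus $\omega$, supported in $[0,1]\times[0,1]^d$ and smooth for $t\neq0$, such that:
\begin{enumerate}
\item $\bb$ has a regular Lagrangian flow $X$ on $[0,1]$. Any flow $X'$ of $\bb$ with $X'(t,\cdot)_\#\Leb\ll\Leb$ for some $t\in(0,1]$ agrees with $X$ for almost every initial point. In particular the regular Lagrangian flow is unique.
\item For each $t\in(0,1]$, the density of $X(t,\cdot)_\#\Leb$ is at most $1/\theta$, and it vanishes on a set of measure at least $1-\theta-\eps$.
\end{enumerate}
\end{thm}

Thus the flow can squeeze the unit cube into an arbitrarily small volume, and it can also violate \eqref{eq:liouville} with a constant in \eqref{eq:rlf} arbitrarily close to $1$. Taking $\omega(r)=r\log^2r$ for small $r$ gives one field lying in $\mathrm C^{0,\alpha}$ and in $\mathrm W^{s,p}$ for all $\alpha,s<1$ and $1\le p<\infty$. The theorem also shows that uniqueness of the regular Lagrangian flow is strictly weaker than uniqueness of the generalised flow, which is the hypothesis used in \cite{ABRV26} (see Remark~\ref{rem:consequences}).

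The same construction with $\theta=0$ extends the non-existence theorem of \cite{Pap25} from H\"older moduli to all non-Osgood moduli, and from measure-preserving selections to all absolutely continuous ones.

\begin{thm}\label{thm:none}
Let $d\ge2$ and let $\omega$ fail the Osgood condition. There is a compactly supported divergence-free field with modulus $\omega$, smooth for $t\ne0$, such that no flow satisfies $X(t,\cdot)_\#\Leb\ll\Leb$ for any $t\in(0,1]$.
\end{thm}

Under the Osgood condition the solution of \eqref{eq:ode} is unique. It is then the locally uniform limit of the flows of the mollified fields, and so satisfies \eqref{eq:liouville}. We therefore obtain a sharp statement.

\begin{cor}
Let $d\ge2$ and let $\omega$ be a modulus. Among compactly supported divergence-free fields with modulus $\omega$, the following are equivalent:
\begin{enumerate}
\item $\omega$ satisfies the Osgood condition,
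\item every field has a regular Lagrangian flow,
\item whenever a field has a unique regular Lagrangian flow, this flow preserves $\Leb$.
\end{enumerate}
\end{cor}

Time dependence can be traded for one extra dimension.

\begin{thm}\label{thm:autonomous}
Let $n\ge3$ and let $\omega$ fail the Osgood condition. There is a bounded, autonomous, divergence-free field on $\R^n$ with modulus $\omega$ which, for every $T>0$, has a unique regular Lagrangian flow on $[0,T]$, and this flow does not preserve $\mathcal L^n$.
\end{thm}

Our last result concerns a class of fields containing those of Theorem~\ref{thm:main}. It shows that in this class \eqref{eq:liouville} is exactly what must be added to uniqueness of the flow in order to recover uniqueness for \eqref{eq:ce}.

\begin{thm}\label{thm:converse}
Let $\bb$ be a bounded, compactly supported, divergence-free Borel field on $[0,T]\times\R^d$. Suppose there is a countable closed set $\Sigma\subset[0,T]$ such that $\bb\in\mathrm L^1(J;\mathrm{BV}(\R^d;\R^d))$ for every compact interval $J\subset[0,T]\setminus\Sigma$. If $\bb$ has a unique regular Lagrangian flow $X$, then the following are equivalent:
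\begin{enumerate}
\item $X$ satisfies \eqref{eq:liouville},
\item \eqref{eq:ce} has exactly one bounded solution for each bounded initial datum.
\end{enumerate}
\end{thm}

We do not know whether the assumption on $\Sigma$ can be removed.

To prove Theorem~\ref{thm:main} we disintegrate the measure-preserving generalised flow with respect to the starting point. A selection of trajectories is absolutely continuous precisely when it picks an atom of almost every conditional measure. We arrange that each conditional measure has exactly one atom, and that on a large set this atom carries only part of the mass.

As in \cite{Aiz78,Dep03,ACM19}, the field is built backwards in time, by driving a pattern to arbitrarily small scales in finite time. A motion of bounded complexity at scale $r$ takes time $r/\omega(r)$, and these times are summable over dyadic scales exactly when the Osgood condition fails. Creating an atom, however, requires cutting and sorting with summable losses, which is too slow to be done at every scale. We therefore sort only at a very sparse sequence of scales. In between we use alternating sawtooth shears, a device familiar from \cite{DEIJ22,EL24}. The key point is that these cross any number of dyadic scales at the optimal speed, while the complexity of the resulting local pattern stays bounded independently of that number.

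\textbf{Organisation}: \S\ref{sec:prelims} collects facts on flows and reduces the problem to the study of conditional measures. The shears are analysed in \S\ref{sec:shears} and combined with sorting in \S\ref{sec:sorting}. We iterate this step in \S\ref{sec:fibres}, and deduce Theorems~\ref{thm:main}, \ref{thm:none} and \ref{thm:autonomous} in \S\ref{sec:proofs}. Theorem~\ref{thm:converse} is proved in \S\ref{sec:converse}. Appendix~\ref{sec:appendix} contains a proof of a known lemma on permutations of cubes.

\section{Preliminaries}\label{sec:prelims}

\textbf{Notation}: We fix $d\ge2$, write $\lvert E\rvert=\Leb(E)$, and set $U=(0,1)^d$. Cubes are open, with sides parallel to the axes. For a cube $Q$ we let $\iota_Q\colon U\to Q$ be the composition of a dilation and a translation mapping $U$ onto $Q$. The \emph{$m$-cells} of $Q$ are the $m^d$ congruent cubes into which it is divided by the uniform grid. We write $e_t(\gamma)=\gamma(t)$ for the evaluation of a curve, $\mathrm e_1,\dots,\mathrm e_d$ for the standard basis, and $B(z,r)$ for open balls. In \S\ref{sec:small} the letter $C$ denotes constants depending only on $d$ and $\omega$.

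\subsection{Flows and the superposition principle}

Let $\bb$ be a bounded Borel field. An \emph{integral curve} is a Lipschitz curve satisfying $\gamma'(t)=\bb(t,\gamma(t))$ for almost every $t$. A \emph{flow} is a Borel map $X$ such that $X(\cdot,x)$ is an integral curve starting at $x$, for almost every $x$. Flows which agree for almost every $x$ are identified.

The following two results are needed only in \S\ref{sec:converse}. The first is the superposition principle \cite[Thm.\,8.2.1]{AGS08}, which is the space-time form of \textsc{Smirnov}'s decomposition of divergence-measure fields into curves \cite{Smi93}.

\begin{thm}\label{thm:superposition}
Let $(\mu_t)_{t\in[0,T]}$ be a narrowly continuous family of finite non-negative measures solving \eqref{eq:ce}. Then there is a finite measure $\eta$ on $\mathrm C([0,T];\R^d)$, concentrated on integral curves, such that $(e_t)_\#\eta=\mu_t$ for all $t$.
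\end{thm}

\begin{thm}[{\cite{Amb04}, see also \cite{AC14}}]\label{thm:bv}
Let $J=[s,t]$, and let $\bb\in\mathrm L^1(J;\mathrm{BV})$ be bounded and divergence-free. Let $\eta$ be a finite measure on $\mathrm C(J;\R^d)$, concentrated on integral curves, with $(e_r)_\#\eta\le\Leb$ for all $r\in J$. Then $\eta$-almost every curve is a Borel function of its initial point.
\end{thm}

\subsection{Fields with one singular time}\label{sec:onetime}

Let $\vv(s,x)$ be bounded, divergence-free, smooth for $s<1$, and supported in $[0,1]\times\overline U$. Its flow $Y_s$, $s<1$, consists of volume-preserving diffeomorphisms which equal the identity outside $U$. Since $\vv$ is bounded, the uniform limit
\begin{equation}
  F=Y_1:=\lim_{s\nearrow1}Y_s
\end{equation}
exists and satisfies $F_\#\Leb=\Leb$. We call $F$ the \emph{limit map} of $\vv$. By disintegration there are probability measures $\nu_x$, concentrated on $F^{-1}(x)$ for almost every $x$, such that
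\begin{equation}
  \Leb=\int_{\R^d}\nu_x\dd x.
\end{equation}
We call $\nu_x$ the \emph{fibre measures}. A \emph{section} is a Borel map $S$ with $F(S(x))=x$ for almost every $x$.

\begin{prop}\label{prop:atoms}
Let $\bb(t,x)=-\vv(1-t,x)$. The flows of $\bb$ on $[0,1]$ are exactly the maps $X(t,x)=Y_{1-t}(S(x))$, where $S$ is a section. Given $S$, put
\begin{equation}
  p(x)=\nu_x(\{S(x)\}),\qquad E=\{y:S(F(y))=y\}.
\end{equation}
For any $t\in(0,1]$ we have $X(t,\cdot)_\#\Leb\ll\Leb$ if and only if $p>0$ almost everywhere. In that case
\begin{equation}\label{eq:density}
  X(t,\cdot)_\#\Leb=(Y_{1-t})_\#\Big(\frac{\mathbf 1_E}{p\circ F}\Leb\Big),\qquad\lvert\R^d\setminus E\rvert=\int_{\R^d}(1-p)\dd x.
\end{equation}
\end{prop}

\begin{proof}
As $\bb$ is smooth for $t>0$, its integral curves are exactly the curves $t\mapsto Y_{1-t}(y)$, and such a curve starts at $F(y)$. This gives the first claim, with $S=X(1,\cdot)$. Since $Y_{1-t}$ is a volume-preserving diffeomorphism for $t>0$, it suffices to prove the rest for $t=1$.

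For almost every $x$ we have $E\cap F^{-1}(x)=\{S(x)\}$, so the restriction of $\nu_x$ to $E$ is $p(x)\delta_{S(x)}$. In particular $p(x)=\nu_x(E)$ is measurable, the second formula in \eqref{eq:density} holds, and
\begin{equation}\label{eq:onE}
  \mathbf 1_E\Leb=S_\#(p\Leb).
\end{equation}
If $p>0$ almost everywhere, dividing \eqref{eq:onE} by $p\circ F$ gives the first formula in \eqref{eq:density}. Conversely let $N=\{p=0\}$. The set $E\cap F^{-1}(N)$ is null by \eqref{eq:onE}, and $S$ maps almost all of $N$ into it. Hence $S_\#\Leb\ll\Leb$ forces $\lvert N\rvert=0$.
\end{proof}

\subsection{Reachable maps}

From now until \S\ref{sec:converse}, we fix a modulus $\omega$ failing the Osgood condition, and set
\begin{equation}
  \tau(r)=\frac r{\omega(r)},\qquad I(r)=\int_0^r\frac{\dd s}{\omega(s)}.
\end{equation}
Then $\tau$ is non-decreasing by concavity, $\tau\le I$, and $I(r)\to0$ as $r\to0$. Since $I(r)-I(r/2)\ge\tau(r)/2$, we also have
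\begin{equation}\label{eq:dyadic}
  \sum_{n\ge0}\tau(2^{-n}r)\le2I(r).
\end{equation}

\begin{defn}
A \emph{block} is a divergence-free field in $\mathrm C^\infty_{\mathrm c}(\R\times\R^d;\R^d)$ with modulus $\omega/2$. A diffeomorphism of $\R^d$ is \emph{reachable in a cube $Q$ in time $T$} if it is the time-$T$ flow map of a finite sum of blocks whose supports are pairwise disjoint and contained in $(0,T)\times Q$.
\end{defn}

Reachable maps preserve volume, map $Q$ onto itself and fix all other points. Times add under composition. Moreover, any countable sum of blocks with pairwise disjoint supports has modulus $\omega$, since at most two terms contribute to the difference of its values at two points.

\begin{lem}\label{lem:slow}
Let $0<r\le1$ and $A\ge\omega(1)$. Let $\uu\in\mathrm C^\infty_{\mathrm c}((0,1)\times Q;\R^d)$ be divergence-free, with
\begin{equation}
  \lvert\uu\rvert+\lvert\partial_t\uu\rvert\le Ar,\qquad\lvert\nabla\uu\rvert\le A.
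\end{equation}
Then the time-one map of $\uu$ is reachable in $Q$ in time $T=8A\tau(r)$.
\end{lem}

\begin{proof}
We check that $\vv(t,x)=T^{-1}\uu(t/T,x)$ is a block. Over a distance $h$ in space it varies by at most
\[
  \frac{2A}T\min\{h,r\}=\frac{\omega(r)}{4r}\min\{h,r\}\le\frac{\omega(h)}4.
\]
Since $T\ge r$, over a time $h$ it varies by at most
\[
  \frac{2Ar}T\min\{h/T,1\}\le\frac{\omega(T)}4\min\{h/T,1\}\le\frac{\omega(h)}4.\qedhere
\]
\end{proof}

We also need to approximate permutations of cubes by smooth flows. This is well known, see \textsc{Shnirelman} \cite{Shn85} and \textsc{Brenier \& Gangbo} \cite{BG03}. Appendix~\ref{sec:appendix} gives a proof of the version we use.

\begin{lem}\label{lem:perm}
Let $P_1,\dots,P_{n^d}$ be the $n$-cells of $U$, let $\pi$ be a permutation and let $\eta>0$. There is a divergence-free $\uu\in\mathrm C^\infty_{\mathrm c}((0,1)\times U;\R^d)$ whose time-one map $\Psi$ satisfies $\sum_i\lvert P_{\pi(i)}\setminus\Psi(P_i)\rvert<\eta$.
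\end{lem}

\section{Passing to small scales}\label{sec:small}

\subsection{Alternating shears}\label{sec:shears}

In the next lemma it is essential that neither the time nor the bounds in (b) depend on $N$.

\begin{lem}\label{lem:shears}
Let $0<\rho<1/100$ and $N\ge1$. There are a volume-preserving diffeomorphism $H$ of $U$ and a finite family $\mathcal D$ of disjoint cubes in $U$, of side at most $4^{-N}$, such that:
\begin{enumerate}
\item the union of $\mathcal D$ has measure at least $1-C\sqrt\rho$,
\item for each $Q'\in\mathcal D$ the map $H^{-1}\circ\iota_{Q'}$ is affine on $U$, its linear part has operator norm at most $2\rho$, and some entry of its first row has absolute value at least $\rho/3$,
\item for every cube $Q$ of side $\ell\le1$, the map $\iota_Q\circ H\circ\iota_Q^{-1}$, extended by the identity, is reachable in $Q$ in time $CI(\ell)$.
\end{enumerate}
\end{lem}

\begin{proof}
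\emph{Step 1}. (The shears): For $n\ge1$ put $L_n=2^{-n}\sqrt\rho$. Let $(i_n,j_n)=(1,2)$ for odd $n$ and $(i_n,j_n)=(2,1)$ for even $n$, so that $j_n=i_{n+1}$. Let $g_n$ be the convolution of $\dist(\cdot,\mathbb Z)-\frac14$ with a standard mollifier supported in $(-L_n,L_n)$. Then $g_n$ is $1$-periodic with mean zero, $\lvert g_n\rvert\le\frac14$ and $\lvert g_n'\rvert\le1$. On each component of $\{\dist(\cdot,\frac12\mathbb Z)>L_n\}$, the derivative $g_n'$ is constant and equal to $\pm1$. Let $h_n$ be the periodic primitive of $g_n$ with $h_n(0)=0$.

Choose $\chi_n\in\mathrm C^\infty_{\mathrm c}(U)$ equal to $1$ at distance at least $L_n$ from $\R^d\setminus U$, with $\lvert\nabla^k\chi_n\rvert\le CL_n^{-k}$ for $k\le2$. Fix a non-negative $\zeta\in\mathrm C^\infty_{\mathrm c}((0,1))$ with integral $1$, and define
\begin{equation}
  f_n(x)=5L_n^2\chi_n(x)h_n(x_{j_n}/L_n),\qquad
  \uu_n=\zeta(t)\big(\partial_{j_n}f_n\,\mathrm e_{i_n}-\partial_{i_n}f_n\,\mathrm e_{j_n}\big).
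\end{equation}
This field is divergence-free, with $\lvert\uu_n\rvert+\lvert\partial_t\uu_n\rvert\le CL_n$ and $\lvert\nabla\uu_n\rvert\le C$. Let $H_n$ be its time-one map, and put $H=H_N\circ\dots\circ H_1$. After rescaling to $Q$, Lemma~\ref{lem:slow} applies to $\uu_n$ with $r=\ell L_n\le2^{-n}\ell$. Summing the times by \eqref{eq:dyadic} proves (c).

At distance more than $3L_n$ from $\R^d\setminus U$ the cut-off plays no role, and
\[
  H_n^{-1}(x)=x-5L_ng_n(x_{j_n}/L_n)\,\mathrm e_{i_n}.
\]
Hence $H_n^{-1}$ is affine, with linear part $\mathrm{Id}\pm5\,\mathrm e_{i_n}\otimes\mathrm e_{j_n}$, on every ball which avoids the set
\[
  K_n=\big\{\dist(x,\R^d\setminus U)\le3L_n\big\}\cup\big\{\dist(x_{j_n},\tfrac12L_n\mathbb Z)\le L_n^2\big\}.
\]

\emph{Step 2}. (Good points): For $y\in U$ set $y_N=y$ and $y_{n-1}=H_n^{-1}(y_n)$. Call $y$ \emph{good} if it lies on the boundary of no dyadic cube and
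\begin{equation}\label{eq:good}
  \dist(y_n,K_n)>2\sqrt d\,L_n^2\quad\mbox{for all $1\le n\le N$}.
\end{equation}
Each map $y\mapsto y_n$ preserves volume, so the $n$-th condition fails on a set of measure at most $CL_n$. The good points thus have measure at least $1-C\sqrt\rho$.

Fix a good point $y$, and let $M_n$ be the derivative of $y\mapsto y_n$ there. Then $M_N=\mathrm{Id}$, and $M_{n-1}$ is obtained from $M_n$ by adding $\pm5$ times row $j_n$ to row $i_n$. Let $\mu_n$ be the larger of the Euclidean lengths of the first two rows of $M_n$. By downward induction, $\mu_n$ is the length of row $i_{n+1}$, and
\begin{equation}\label{eq:growth}
  \mu_N=1,\qquad4\mu_n\le\mu_{n-1}\le6\mu_n.
\end{equation}
Indeed if row $j_n=i_{n+1}$ of $M_n$ has length $\mu_n$, then the new row $i_n$ has length between $4\mu_n$ and $6\mu_n$, while the other row is unchanged. The matrix $M_n$ is block diagonal, with the identity in the last $d-2$ coordinates. So $\lVert M_n\rVert\le2\mu_n$, and the first row of $M_0$ has length $\mu_0$ and at most two non-zero entries.

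\emph{Step 3}. (The cubes): Let $Q_y$ be the dyadic cube containing $y$ whose side $R$ satisfies $\rho/(2\mu_0)<R\le\rho/\mu_0$. We claim that $H_{n+1}^{-1}\circ\dots\circ H_N^{-1}$ is affine on $Q_y$ for $n=N,\dots,0$. This is trivial for $n=N$. If it holds for some $n\ge1$, then by \eqref{eq:growth} the image of $Q_y$ lies within distance
\[
  2\mu_n\sqrt d\,R\le2\sqrt d\,4^{-n}\rho=2\sqrt d\,L_n^2
\]
of $y_n$. By \eqref{eq:good}, $H_n^{-1}$ is affine on this image, and the claim follows. The case $n=N$ of this bound also shows that $Q_y\subset U$.

Thus $H^{-1}\circ\iota_{Q_y}$ is affine with linear part $RM_0$. Its norm is at most $2\rho$, and its first row has length more than $\rho/2$, which gives (b). If two of the cubes $Q_y$ intersect then they have the same matrix $M_0$, hence the same side, and so they coincide. Since $4^N\le\mu_0\le6^N$ there are finitely many of them, each of side at most $4^{-N}$. They cover the good points, and we take them as $\mathcal D$.
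\end{proof}

\subsection{Sorting}\label{sec:sorting}

We now divide a cube into cells and mark some of them. The next result redistributes the cells among arbitrarily small cubes. Each small cube receives, up to a small error, an equal share of every unmarked cell, while all of its marked material comes from a single cell.

\begin{prop}\label{prop:step}
Let $m\ge1$, $k=m^d$ and $\eps\in(0,1)$. There is $A=A(m,\eps,d,\omega)$ with the following property. Let $Q$ be a cube of side $\ell\le1$, let $\mathcal T$ be a family of $m$-cells of $Q$, and let $\ell'>0$. Then there exist
\begin{itemize}
\item a map $G$ reachable in $Q$ in time $AI(\ell)$,
\item a finite family $\mathcal C$ of disjoint cubes in $Q$, of side at most $\ell'$,
\item for each $Q'\in\mathcal C$ a cell $T(Q')\in\mathcal T$, with $T(Q')=\varnothing$ if $\mathcal T$ is empty,
\end{itemize}
such that:
\begin{enumerate}
\item the union of $\mathcal C$ has measure at least $(1-\eps)\lvert Q\rvert$,
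\item $G^{-1}\circ\iota_{Q'}$ is $A$-Lipschitz on $U$ for each $Q'\in\mathcal C$,
\item for each $Q'\in\mathcal C$ and each family $\mathcal S$ of $m$-cells of $Q$,
\begin{equation}\label{eq:shares}
  \bigg\lvert\frac{\lvert G^{-1}(Q')\cap\bigcup\mathcal S\rvert}{\lvert Q'\rvert}-\frac{\#(\mathcal S\setminus\mathcal T)+\#\mathcal T\cdot\mathbf 1_{\{T(Q')\in\mathcal S\}}}k\bigg\rvert\le\eps.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
We work in $U$ and rescale at the end. Choose $\rho<1/100$ and then $w$, with $1/w$ an integer, such that
\begin{equation}
  C\sqrt\rho+4\sqrt d\,k\rho\le\eps/2,\qquad3w/\rho\le\eps/2,
\end{equation}
where $C$ is the constant of Lemma~\ref{lem:shears}(a).

Number the cells $c_1,\dots,c_k$ so that $\mathcal T=\{c_1,\dots,c_q\}$, with $q\ge0$. For $x\in U$, let $h(x)$ be the integer $h\in\{1,\dots,k\}$ such that the fractional part of $x_1/w$ lies in $[(h-1)/k,h/k)$. Define
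\begin{equation}
  R_i=\begin{cases}
    \{h\le q\}\cap\{(i-1)/q<x_2<i/q\}&\text{if }i\le q,\\
    \{h=i\}&\text{if }i>q.
  \end{cases}
\end{equation}
These sets are disjoint and have measure $1/k$. Up to null sets, all $c_i$ and $R_i$ are unions of cubes of one fine grid, so a permutation of that grid carries each $c_i$ onto $R_i$. Lemma~\ref{lem:perm} gives a map $\Psi$ for which
\[
  D=\bigcup_i\big(R_i\setminus\Psi(c_i)\big)\quad\mbox{satisfies}\quad\lvert D\rvert\le\eps^2/4.
\]
We fix one such $\Psi$ for each of the finitely many families $\mathcal T$.

Take $H$ and $\mathcal D$ from Lemma~\ref{lem:shears}, with $4^{-N}\le\ell'$, and put $G=H\circ\Psi$. By Lemma~\ref{lem:slow} with $r=\ell$ and Lemma~\ref{lem:shears}(c), the rescaled map is reachable in $Q$ in time $AI(\ell)$. By Lemma~\ref{lem:shears}(b), it satisfies (b) on every cube of $\mathcal D$. In both statements $A$ is independent of $N$ and $\ell$.

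For $Q'\in\mathcal D$ let $W=H^{-1}(Q')$. These sets are convex, pairwise disjoint, and have diameter at most $2\sqrt d\,\rho$. We discard $Q'$ if $W$ meets one of the hyperplanes $\{x_2=i/q\}$, $1\le i<q$. This removes measure at most $4\sqrt d\,k\rho$. We also discard $Q'$ if $\lvert W\cap D\rvert>\eps\lvert W\rvert/2$, which removes measure at most $2\lvert D\rvert/\eps\le\eps/2$. The remaining cubes form $\mathcal C$, and (a) holds.

Let $Q'\in\mathcal C$. If $q\ge1$ then $W$ lies in one slab $\{(i-1)/q<x_2<i/q\}$, and we set $T(Q')=c_i$. If $q=0$ we regard $U$ as the only slab. Inside the slab, $\bigcup_{c_i\in\mathcal S}R_i$ is described by a $w$-periodic condition on $x_1$, whose density is the second fraction in \eqref{eq:shares}. Parametrise $W$ by the affine map $H^{-1}\circ\iota_{Q'}$. By Lemma~\ref{lem:shears}(b), as a suitable coordinate of $U$ runs over $(0,1)$, the value of $x_1$ runs at constant speed over an interval of length at least $\rho/3$. By Fubini's theorem, the proportion of $W$ occupied by $\bigcup_{c_i\in\mathcal S}R_i$ therefore differs from that density by at most $3w/\rho\le\eps/2$. Finally, for almost every $x\in U\setminus D$ we have $x\in R_i$ if and only if $\Psi^{-1}(x)\in c_i$. As $G^{-1}(Q')=\Psi^{-1}(W)$ and $\lvert W\cap D\rvert\le\eps\lvert W\rvert/2$, this proves (c).
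\end{proof}

\section{Regular Lagrangian flows and volume}

\subsection{Fibre measures with one atom}\label{sec:fibres}

Iterating Proposition~\ref{prop:step} concentrates the marked material of each fibre at one point, and leaves the rest diffuse.

\begin{thm}\label{thm:fibres}
Let $\theta\in[0,1)$ and $0<\eps<1-\theta$, with $\eps<\theta$ if $\theta>0$. There is a divergence-free field $\vv$ with modulus $\omega$, supported in $[0,1]\times\overline U$ and smooth for $s\ne1$, and a Borel set $Z\subset U$ with $\lvert Z\rvert\ge1-\eps$, such that the fibre measures of $\vv$ satisfy:
\begin{enumerate}
\item for almost every $x\notin Z$, the measure $\nu_x$ is a Dirac mass,
\item for almost every $x\in Z$,
\begin{equation}
  \nu_x=\vartheta(x)\,\delta_{a(x)}+\sigma_x,
\end{equation}
where $\sigma_x\ge0$ has no atoms, $a$ and $\vartheta$ are Borel, and $\lvert\vartheta(x)-\theta\rvert\le\eps$. If $\theta=0$ then $\vartheta=0$.
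\end{enumerate}
\end{thm}

\begin{proof}
Put $\eps_j=2^{-j}\eps/5$ for $j\ge0$.

\emph{Step 1}. (Construction): At stage $j$ we will have an integer $m_j$, numbers $r_j,\ell_j>0$, a diffeomorphism $\Phi_j$ equal to the identity outside $U$, and a finite family $\mathcal C_j$ of disjoint cubes in $U$ of side at most $\ell_j$. The \emph{cells of stage $j$} are the $m_j$-cells of the cubes of $\mathcal C_j$, and the \emph{origin} of such a cell $c$ is $\hat c=\Phi_j^{-1}(c)$. Each $Q\in\mathcal C_j$ carries a family $\mathcal T(Q)$ of \emph{marked} cells. Write $k_j=m_j^d$, and let $A_j$ be the constant of Proposition~\ref{prop:step} for $m_j$ and $\eps_j$. We require
\begin{equation}\label{eq:stage}
  \frac{3^d}{k_j}\le\eps_j,\qquad\ell_j\le2^{-j},\qquad A_jI(\ell_j)\le2^{-j-1},\qquad\diam\hat c\le r_j
\end{equation}
for all cells $c$ of stage $j$.

To start, take $\Phi_0=\mathrm{id}$ and $r_0=\sqrt d$. Choose $m_0$, and then $\ell_0$ with $1/\ell_0$ an integer, so that \eqref{eq:stage} holds. Let $\mathcal C_0$ consist of the $(1/\ell_0)$-cells of $U$, and mark $\lceil\theta k_0\rceil$ cells in each of them.

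Given stage $j$, we make the following choices in order. First choose $r_{j+1}\le r_j/2$ such that
\begin{equation}\label{eq:resolution}
  6r_{j+1}\Lip(\Phi_j)\ \mbox{ is less than the side of every cell of stage $j$}.
\end{equation}
Next choose $m_{j+1}$ such that $3^d/k_{j+1}\le\eps_{j+1}$ and
\begin{equation}\label{eq:nextgrid}
  \Lip(\Phi_j^{-1})\,A_j\sqrt d/m_{j+1}\le r_{j+1}.
\end{equation}
This determines $A_{j+1}$, and we choose $\ell_{j+1}$ as in \eqref{eq:stage}. Only now do we apply Proposition~\ref{prop:step} to each $Q\in\mathcal C_j$, with parameters $m_j$, $\eps_j$, the family $\mathcal T(Q)$, and $\ell'=\ell_{j+1}$. Let $G_j$ be the composition of the resulting maps, which have disjoint supports. Put $\Phi_{j+1}=G_j\circ\Phi_j$, and let $\mathcal C_{j+1}$ be the union of the resulting families. The last condition in \eqref{eq:stage} at stage $j+1$ follows from \eqref{eq:nextgrid} and Proposition~\ref{prop:step}(b). We mark a cell of $Q'\in\mathcal C_{j+1}$ exactly when its origin meets the origin of $T(Q')$. If $T(Q')=\varnothing$, no cell is marked.

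By \eqref{eq:stage}, the blocks which produce $G_j$ can be placed in the time interval $(1-2^{-j},1-2^{-j-1})$, with all cubes of $\mathcal C_j$ treated simultaneously. Let $\vv$ be the sum of all these blocks. Their supports are disjoint, so $\vv$ has modulus $\omega$. The sum is locally finite for $s\ne1$, so $\vv$ is smooth there. Its flow at time $1-2^{-j}$ is $\Phi_j$, and its limit map is $F=\lim_j\Phi_j$.

\emph{Step 2}. (Identifying the fibre measures): Let $Z=\bigcap_j\bigcup\mathcal C_j$. By Proposition~\ref{prop:step}(a), $\lvert Z\rvert\ge1-\sum_j\eps_j\ge1-\eps$. The maps $G_i$ with $i\ge j$ preserve each cube of $\mathcal C_j$ and fix all other points. Hence $F(y)\in\overline Q$ if $\Phi_j(y)\in Q\in\mathcal C_j$, and $F(y)=\Phi_j(y)$ if $\Phi_j(y)$ lies in no such cube.

Almost every $x\notin Z$ lies outside the closure of $\bigcup\mathcal C_j$ for some $j$. Then $F^{-1}(x)$ is the single point $\Phi_j^{-1}(x)$, which proves (a). Since $F$ preserves measure, we also see that $F^{-1}(Q)$ and $\Phi_j^{-1}(Q)$ agree up to a null set for each $Q\in\mathcal C_j$.

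For $x\in Z$, let $Q_j\in\mathcal C_j$ be the cube containing $x$, and let $\lambda_j$ be the normalised Lebesgue measure on $\Phi_j^{-1}(Q_j)$. Then $\lambda_j=\lvert Q_j\rvert^{-1}\int_{Q_j}\nu_{x'}\dd x'$. Applying the Lebesgue differentiation theorem to a countable dense set of test functions, we find that
\begin{equation}\label{eq:weak}
  \lambda_j\to\nu_x\quad\mbox{weakly, for almost every $x\in Z$}.
\end{equation}
Fix such a point $x$. Let $\sigma_j$ be the restriction of $\lambda_j$ to the origins of the unmarked cells of $Q_j$. Put $\theta_j=\#\mathcal T(Q_j)/k_j$, which is the mass of $\lambda_j-\sigma_j$. Let $T_j$ be the origin of $T(Q_{j+1})$, which is a marked cell of $Q_j$. In this notation \eqref{eq:shares} says that, for every family $\mathcal S$ of cells of $Q_j$,
\begin{equation}\label{eq:shares2}
  \Big\lvert\lambda_{j+1}\Big(\bigcup_{c\in\mathcal S}\hat c\Big)-\frac{\#(\mathcal S\setminus\mathcal T(Q_j))}{k_j}-\theta_j\mathbf 1_{\{T(Q_{j+1})\in\mathcal S\}}\Big\rvert\le\eps_j.
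\end{equation}

\emph{Step 3}. (The marked part): If $\theta=0$ then no cell is ever marked, and we set $\vartheta(x)=0$ and $a(x)=x$. Suppose that $\theta>0$.

The origins of the marked cells of $Q_{j+1}$ cover $\lambda_{j+1}$-almost all of $T_j$. So $\theta_{j+1}\ge\lambda_{j+1}(T_j)\ge\theta_j-\eps_j$ by \eqref{eq:shares2}. On the other hand, each of these origins meets $T_j$ and has diameter at most $r_{j+1}$. By \eqref{eq:resolution} it is contained, up to a null set, in the origins of the at most $3^d$ cells of $Q_j$ equal or adjacent to $T(Q_{j+1})$. Hence \eqref{eq:shares2} gives
\[
  \theta_{j+1}\le\theta_j+3^d/k_j+\eps_j\le\theta_j+2\eps_j.
\]
Since $\lvert\theta_0-\theta\rvert\le\eps_0$, all $\theta_j$ lie within $\eps$ of $\theta$. In particular the marked families are never empty, and $\theta_j$ converges to a limit $\vartheta(x)$ with $\lvert\vartheta(x)-\theta\rvert\le\eps$.

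The set $T_{j+1}$ meets $T_j$, and $\diam T_j\le r_j\le2^{-j}r_0$. So the sets $T_j$ converge to a point $a(x)$. Both $a$ and $\vartheta$ are pointwise limits of Borel functions with finitely many values. As $\lambda_{j+1}-\sigma_{j+1}$ is concentrated within distance $r_{j+1}$ of $T_j$, it converges weakly to $\vartheta(x)\delta_{a(x)}$. Together with \eqref{eq:weak} this shows, for all $\theta\ge0$, that
\begin{equation}\label{eq:rest}
  \sigma_j\to\sigma_x:=\nu_x-\vartheta(x)\delta_{a(x)}\quad\mbox{weakly}.
\end{equation}

\emph{Step 4}. (The unmarked part): It remains to show that $\sigma_x$ has no atoms. By the rule for marking cells, $\sigma_{j+1}(T_j)=0$. Given a ball $B$, we apply \eqref{eq:shares2} to the cells other than $T(Q_{j+1})$ whose origins meet $B$, and obtain
\begin{equation}\label{eq:ball}
  \sigma_{j+1}(B)\le\eps_j+\frac1{k_j}\#\big\{c\mbox{ unmarked cell of }Q_j:\hat c\cap B\neq\varnothing\big\}.
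\end{equation}
The origin of each unmarked cell has $\sigma_j$-measure $1/k_j$ and diameter at most $r_j$. Hence
\begin{equation}\label{eq:persist}
  \sigma_{j+1}(B(z,r))\le\eps_j+\sigma_j(B(z,r+r_j))\quad\mbox{for all $z$ and $r>0$}.
\end{equation}
By \eqref{eq:resolution}, a ball of radius $3r_{j+1}$ meets the origins of at most $2^d$ cells of $Q_j$. So \eqref{eq:ball} also gives $\sigma_{j+1}(B(z,3r_{j+1}))\le2\eps_j$. Iterating \eqref{eq:persist}, and using $\sum_{l>j}r_l\le2r_{j+1}$, we get for every $i>j$ that
\[
  \sigma_i(B(z,r_{j+1}))\le\sum_{l>j}\eps_l+\sigma_{j+1}(B(z,3r_{j+1}))\le3\eps_j.
\]
The ball is open, so \eqref{eq:rest} yields $\sigma_x(\{z\})\le3\eps_j$. As $j$ and $z$ were arbitrary, this proves (b).
\end{proof}

\subsection{Construction of the examples}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:fibres} with $\theta+\eps/3$ and $\eps/3$ in place of $\theta$ and $\eps$, and set $\bb(t,x)=-\vv(1-t,x)$. For almost every $x\notin Z$, let $a(x)$ be the point carrying $\nu_x$, and put $\vartheta(x)=1$. Then for almost every $x\in\R^d$ the measure $\nu_x$ has exactly one atom, located at $a(x)$ and of mass $\vartheta(x)\ge\theta$. As $\nu_x$ is concentrated on $F^{-1}(x)$, the map $a$ is a section.

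By Proposition~\ref{prop:atoms}, $X(t,x)=Y_{1-t}(a(x))$ is a flow, and for $t>0$ the density of $X(t,\cdot)_\#\Leb$ is at most $1/\theta$. This density vanishes on a set of measure
\[
  \int_Z(1-\vartheta)\dd x\ge(1-\eps/3)(1-\theta-2\eps/3)\ge1-\theta-\eps.
\]
Any other flow is given by a section $S$. If it is absolutely continuous at some positive time, then by the same proposition $S(x)$ is an atom of $\nu_x$ for almost every $x$. Therefore $S=a$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:none}]
Apply Theorem~\ref{thm:fibres} with $\theta=0$ and $\eps=1/2$, and reverse time as above. For almost every $x\in Z$ the measure $\nu_x$ has no atoms, so the claim follows from Proposition~\ref{prop:atoms}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:autonomous}]
Take $\bb$ from Theorem~\ref{thm:main} with $d=n-1$, and let $\bm B(s,x)=(1,\bb(s,x))$. This field is bounded, divergence-free and has modulus $\omega$. Any of its flows has the form $(s,x)\mapsto(s+t,X^s(t,x))$.

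If $s>0$ or $s\le-T$, then $X^s$ is uniquely determined and preserves $\Leb$. For almost every $s\in(-T,0]$ there is a section $S^s$ such that
\[
  X^s(t,x)=\begin{cases}x&\text{if }s+t\le0,\\ Y_{1-s-t}(S^s(x))&\text{if }s+t>0,\end{cases}
\]
where $Y_r$ is the identity for $r\le0$. Choosing $S^s=a$ for all $s$ gives a regular Lagrangian flow. At time $t>0$ its density vanishes on a subset of positive measure of $\{0<s<t\}$.

Conversely, suppose \eqref{eq:rlf} holds at time $T$. The first coordinate is simply translated, so Fubini's theorem gives $X^s(T,\cdot)_\#\Leb\le C\Leb$ for almost every $s$. By Proposition~\ref{prop:atoms}, $S^s=a$ for almost every $s\in(-T,0]$.
\end{proof}

\begin{rem}\label{rem:consequences}
Let $\bb$ and $X$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item The constant $1$ and the density of $X(t,\cdot)_\#\Leb$ are distinct bounded non-negative solutions of \eqref{eq:ce} with the same initial datum.
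\item Sending $x$ along the curve $t\mapsto Y_{1-t}(y)$, with $y$ distributed according to $\nu_x$, defines a measure-preserving generalised flow which is not induced by a map. So the generalised flow is not unique, although the regular Lagrangian flow is.
\item The flow $X$ cannot be obtained by regularisation. Suppose smooth bounded divergence-free fields converge uniformly to $\bb$, and their trajectories converge for almost every initial point. The limit is then a flow of $\bb$, and by Fatou's lemma it satisfies \eqref{eq:rlf} with $C=1$. It must equal $X$, whose density exceeds $1$ on a set of positive measure by \eqref{eq:density}. Hence no such approximation exists.
\end{enumerate}
\end{rem}

\subsection{Unique flows which preserve volume}\label{sec:converse}

We turn to Theorem~\ref{thm:converse}. Let $\Omega$ be a closed ball whose interior contains the spatial support of $\bb$, and let $\mathfrak m$ be the restriction of $\Leb$ to $\Omega$. Integral curves starting in $\Omega$ stay there, and all others are constant. The first step is to show that a unique measure-preserving flow has no memory.

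\begin{lem}\label{lem:memory}
Suppose the regular Lagrangian flow $X$ is unique and satisfies \eqref{eq:liouville}. Then for each $s\in[0,T]$ there is a Borel map $\Gamma_s\colon\Omega\to\mathrm C([s,T];\Omega)$ such that
\begin{equation}
  X(\cdot,x)\rvert_{[s,T]}=\Gamma_s(X(s,x))\quad\mbox{for $\mathfrak m$-almost every $x$}.
\end{equation}
\end{lem}

\begin{proof}
Put $f(x)=X(s,x)$ and $g(x)=X(\cdot,x)\rvert_{[s,T]}$, and disintegrate $\mathfrak m=\int\mathfrak m_z\dd\mathfrak m(z)$ along $f$. Let $N$ be the set of $z$ for which $g_\#\mathfrak m_z$ is not a Dirac mass. We must show that $\mathfrak m(N)=0$.

Suppose not. We will find a Borel map $R\colon\Omega\to\Omega$ such that $f\circ R=f$ almost everywhere, $R_\#\mathfrak m\le C\mathfrak m$, and $g\circ R\ne g$ on a set of positive measure. Following $X(\cdot,x)$ until time $s$ and $X(\cdot,R(x))$ afterwards then defines a second regular Lagrangian flow, which is a contradiction. To construct $R$ we identify $\Omega$ with $[0,1]$ by a Borel isomorphism, and distinguish two cases.

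\noindent\emph{Case 1}: There are $\delta>0$ and a set $N'\subset N$ of positive measure on which $\mathfrak m_z$ has an atom of mass at least $\delta$. Let $\alpha(z)$ be the leftmost such atom. Put $R=\alpha\circ f$ on $f^{-1}(N')$, and $R=\mathrm{id}$ elsewhere. Then $R_\#\mathfrak m\le\mathfrak m/\delta$. For $z\in N'$ the map $g$ is not $\mathfrak m_z$-almost everywhere constant, while $g\circ R$ is, so they differ on a set of positive measure.

\noindent\emph{Case 2}: For almost every $z\in N$ the measure $\mathfrak m_z$ has no atoms. Let $u_z$ be its distribution function and $q_z$ its quantile function. For $\beta\in[0,1)$ put
\[
  R_\beta(x)=q_{f(x)}\big(u_{f(x)}(x)+\beta\ \mathrm{mod}\ 1\big)\quad\mbox{on $f^{-1}(N)$},
\]
and $R_\beta=\mathrm{id}$ elsewhere. Each $R_\beta$ preserves almost every $\mathfrak m_z$. If $\beta$ is uniformly distributed and $f(x)\in N$, then $R_\beta(x)$ has law $\mathfrak m_{f(x)}$, so $g(R_\beta(x))\ne g(x)$ with positive probability. By Fubini's theorem some $R_\beta$ has the required properties.
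\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
If (b) holds, then the density of $X(t,\cdot)_\#\Leb$ and the constant $1$ are bounded, weakly continuous solutions with the same datum. They therefore agree, which is (a).

Now assume (a). For an interval $J=[s,t]$, let $\pi_J$ be the image of $\mathfrak m$ under $x\mapsto X(\cdot,x)\rvert_J$. By (a) and Lemma~\ref{lem:memory}, $\pi_J$ is also the image of $\mathfrak m$ under $z\mapsto\Gamma_s(z)\rvert_J$. A \emph{plan} on $J$ is a measure $\eta$ on $\mathrm C(J;\Omega)$, concentrated on integral curves, with $(e_r)_\#\eta\le\mathfrak m$ for all $r\in J$. For a plan, the following two conditions are equivalent:
\begin{equation}\label{eq:rigid}
  \eta\le\pi_J;\qquad\gamma=\Gamma_s(\gamma(s))\rvert_J\ \mbox{ for $\eta$-almost every $\gamma$}.
\end{equation}
Call $J$ \emph{rigid} if every plan on $J$ satisfies \eqref{eq:rigid}. We record three properties.
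\begin{enumerate}[label=(\roman*)]
\item \emph{If $J\cap\Sigma=\varnothing$ then $J$ is rigid.} Apply Theorem~\ref{thm:bv} to $(\eta+\pi_J)/2$. The resulting function of the initial point agrees almost everywhere with $\Gamma_s\rvert_J$.
\item \emph{If $[s,r]$ and $[r,t]$ are rigid, so is $[s,t]$.} Restrictions of plans are plans. So this follows from the second form of \eqref{eq:rigid}, because $\Gamma_r(\Gamma_s(z)(r))=\Gamma_s(z)\rvert_{[r,T]}$ for $\mathfrak m$-almost every $z$.
\item \emph{If $J$ is the closure of an increasing union of rigid intervals $J_n$, then $J$ is rigid.} For a plan $\eta$ on $J$, the inequality $\eta\le\pi_J$ holds on the algebra of Borel sets which depend only on the restriction of the curve to some $J_n$. Curves are continuous, so this algebra generates the Borel $\sigma$-algebra. The monotone class theorem then gives $\eta\le\pi_J$.
\end{enumerate}

Let $\Sigma'$ be the set of times having no neighbourhood in $[0,T]$ all of whose compact subintervals are rigid. This set is closed, and it is contained in $\Sigma$ by (i). By (ii) and compactness, every compact interval disjoint from $\Sigma'$ is rigid. If $\Sigma'$ were non-empty then, being closed and countable, it would have an isolated point $r$. By (iii) all short intervals with endpoint $r$ would be rigid, and then (ii) would give $r\notin\Sigma'$. Hence $\Sigma'$ is empty and $[0,T]$ is rigid.

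For a bounded datum $\bar\rho$, the measure $X(t,\cdot)_\#(\bar\rho\Leb)$ gives a bounded solution of \eqref{eq:ce}. For uniqueness, let $\rho$ be a weakly continuous solution with zero datum and $\lvert\rho\rvert\le1$. It vanishes outside $\Omega$, and $\frac12(1+\rho_t)\mathfrak m$ is a non-negative solution. By Theorem~\ref{thm:superposition}, these measures are the marginals of a plan $\eta$ on $[0,T]$. Rigidity gives $\eta=(\Gamma_0)_\#(\mathfrak m/2)=\pi_{[0,T]}/2$, whose marginals all equal $\mathfrak m/2$ by (a). Thus $\rho=0$.
\end{proof}

\appendix

\section{Permutations of cubes}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:perm}]
Every permutation is a product of transpositions of cells which share a face. The maps involved preserve volume, so the errors at most add under composition, and the corresponding fields can be run one after another. It therefore suffices to treat one such transposition. After a similarity, the two cells are the halves $\{\pm x_1>0\}$ of the box $(-1,1)\times(-\frac12,\frac12)^{d-1}$.

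For an even integer $p$ put
\[
  \psi(x_1,x_2)=\big(x_1^p+(2x_2)^p\big)^{2/p},\qquad\bm w=\partial_2\psi\,\mathrm e_1-\partial_1\psi\,\mathrm e_2.
\]
Away from the origin of the plane, $\bm w$ is smooth and divergence-free, and its orbits are the closed curves $\{\psi=\mathrm{const}\}$. Since $\bm w$ is homogeneous of degree one, all orbits have the same period $P$. Since $\bm w$ is odd, the reflection through the origin commutes with its flow. This reflection is an involution of each orbit without fixed points, so it is the flow at time $P/2$.

Let $\chi\in\mathrm C^\infty_{\mathrm c}\big((0,1)\times(-\frac12,\frac12)^{d-2}\big)$, let $\zeta\in\mathrm C^\infty_{\mathrm c}((0,1))$ have integral $1$, and define
\[
  \uu(t,x)=\frac P2\,\zeta(t)\,\chi\big(\psi(x_1,x_2),x_3,\dots,x_d\big)\,\bm w(x_1,x_2).
\]
The factor involving $\chi$ is constant along the orbits of $\bm w$. So $\uu$ is smooth, divergence-free and compactly supported in the box. Wherever that factor equals $1$, the time-one map is $x\mapsto(-x_1,-x_2,x_3,\dots,x_d)$, which exchanges the two cells. As $p\to\infty$ the sets $\{\psi<1\}$ exhaust $(-1,1)\times(-\frac12,\frac12)$. Taking $p$ large, and then $\chi=1$ on a large compact set, makes the error as small as we wish.
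\end{proof}

\end{document}
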